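\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{A UNIVERSAL ENERGY GAP IN THREE-DIMENSIONAL QUATERNIONIC SUPERSYMMETRIC QUANTUM MECHANICS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quaternionic supersymmetric quantum mechanics is studied in three dimensions for the superpotential $U=\nabla W$, where $W-\omega|x|^2/2$ is an arbitrary convex function. It is shown that the infinitely degenerate vacuum is separated from the rest of the spectrum by a gap of at least $c\omega$, with an absolute constant $c>0$. No symmetry, smoothness or upper bound on the Hessian is assumed. Equivalently, H\"ormander's weighted $L^2$ estimate holds for the Dirac operator on $\R^3$ with every uniformly convex weight. In contrast with one and two dimensions, the harmonic oscillator does not have the smallest gap.
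\end{abstract}

\section{Introduction}

Supersymmetric (SUSY) methods in quaternionic quantum mechanics go back to Adler \cite{Adler} and Davies \cite{Davies}. Rawat and Negi \cite{RN} wrote down supercharges and superpartner Hamiltonians for a quaternion superpotential in three dimensions. To find ground states and energies they restricted the motion to one axis, where the oscillator has the gap $2\omega$. The isotropic three-dimensional oscillator is the Dirac oscillator \cite{MS}. Its spectrum consists of Landau-type levels, and its vacuum is infinitely degenerate and quaternion analytic \cite{LW,LIYW}. For a general superpotential, a gap is equivalent to a weighted $L^2$ estimate for the Dirac operator. On the line this is the Brascamp--Lieb inequality \cite{BL}. In the plane it is H\"ormander's estimate, which Ji and Zhu \cite{JZ} gave in Dirac form. In higher dimensions their condition excludes even the Gaussian weight. The closest earlier work is that of Ren and Zhang \cite{RZ}. They showed that the Laplacian of the weight alone cannot control the estimate in dimensions $n\ge3$. They obtained estimates, in every dimension, for the weights $|x|^m$ and $x_1^2$, and for small anisotropic perturbations of $|x|^2$ on exterior domains. Arbitrary convex weights were considered by Evasius \cite{Ev}, who proved $L^p$--$L^q$ Carleman inequalities bounding a function by its Laplacian. The Dirac estimate requires more, since it bounds the gradient by the Laplacian.

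In this paper the three-dimensional problem is solved for all uniformly convex weights. We prove that the gap is at least $c\omega$ whenever $W-\omega|x|^2/2$ is convex (Theorem 1). We then describe all ground states, allowing a small quaternion perturbation which need not be a gradient (Theorem 2), and solve the Dirac and Poisson equations in the corresponding weighted spaces. Finally we exhibit a convex perturbation which lowers the gap of the oscillator (Theorem 3). The classical commutator method involves higher derivatives of $W$, so we use a different argument. As in the work of Wolff \cite{Wolff}, the weight is compared with linear ones, for which Faddeev's Green function is available (see \cite{SU}). The difficulty is that arbitrarily many tangent planes of $W$ can nearly meet at one point. We choose the planes separately along each line of a parallel family and prove that their contributions are almost orthogonal, using an inequality of Rubio de Francia \cite{RdF}. The proof is specific to three dimensions, and it does not determine the best value of $c$.

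\section{Definitions}

The quaternion units satisfy $e_je_k=-\delta_{jk}+\epsilon_{jkl}e_l$, and a vector $x\in\R^3$ is identified with $\sum x_je_j\in\HH$. Wave functions belong to $L^2(\R^3,\HH)$, and quaternions act on them from the left. We put
\[
D=e_1\partial_1+e_2\partial_2+e_3\partial_3,\qquad D^2=-\Delta,
\]
and call $\phi$ \emph{monogenic} if $D\phi=0$. For Fourier analysis we identify $\HH$ isometrically with $\mathbb C^2$, so that $e_j$ acts as $-i\sigma_j$, where $\sigma_j$ are the Pauli matrices.

For a locally bounded superpotential $U:\R^3\to\HH$, let
\[
A=D+U,\qquad A^\dagger=D+\bar U
\]
on their maximal domains in $L^2$. By ellipticity these domains lie in $H^1_{\rm loc}$. Cutting off and mollifying shows that $C_c^\infty$ is a core for both operators, so they are mutually adjoint. The supercharge and Hamiltonians are, as in \cite{RN},
\[
Q=\begin{pmatrix}0&A\\0&0\end{pmatrix},\qquad
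\{Q,Q^\dagger\}=\begin{pmatrix}H_+&0\\0&H_-\end{pmatrix},\qquad
H_+=AA^\dagger,\quad H_-=A^\dagger A .
\]
The nonzero spectra of $H_+$ and $H_-$ coincide. Supersymmetry is unbroken if one of them has a nonzero kernel.

For $\omega>0$, a function $W:\R^3\to\R$ is \emph{$\omega$-convex} if $W-\omega|x|^2/2$ is convex. Such a function is locally Lipschitz, and $U=\nabla W$ gives
\begin{equation}\label{conj}
A=e^{-W}De^{W},\qquad A^\dagger=e^{W}De^{-W}.
\end{equation}

Throughout, $C$ denotes absolute constants and $C_\eps$ constants depending only on a small parameter $\eps$. Unmarked norms are $L^2$ norms. The Hardy--Littlewood maximal operator $\M$ is bounded on $L^2$, and it dominates convolution with any radially decreasing kernel of integral one.

\section{Quaternion SUSY for a Free Particle and a Constant Superpotential}

For the free particle $H_\pm=-\Delta$, and the Cauchy formula gives
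\begin{equation}\label{cauchy}
|u(x)|\le\frac1{4\pi}\int|t|^{-2}|Du(x+t)|\,dt,\qquad u\in C_c^\infty(\R^3,\HH).
\end{equation}
For a constant superpotential $a\in\R^3$, the operator $A^\dagger=D-a$ has symbol $\sigma\cdot(\xi+ia)$. The square of this symbol is
\[
q_a(\xi)=|\xi|^2-|a|^2+2ia\cdot\xi ,
\]
which vanishes on a circle. We invert $D-a$ separately near small arcs of this circle.

Fix $b\in\R^3$ with $|b|=R\ge1$, and let $\Sigma$ be the unit circle orthogonal to $b$. Put $\delta=1/100$. Choose $n_1,\dots,n_J\in\Sigma$ and smooth $\chi_j$ supported in $|\xi-n_j|<\delta$, so that $\chi_0=1-\sum_{j\ge1}\chi_j$ vanishes near $\Sigma$. The choice is made for one direction of $b$ and then rotated. Let
\begin{equation}\label{ball}
K=\{a:|a-b|\le\eps R\}.
\end{equation}
We take $\eps\le\delta$ below an absolute threshold, so that $|q_a(\xi)|\ge(R^2+|\xi|^2)/C$ for $a\in K$ and $\xi/R\in\operatorname{supp}\chi_0$.

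Let $a\in K$, $\psi\in C_c^\infty$, $g=(D-a)\psi$ and $\psi_j=\chi_j(-i\nabla/R)\psi$. Then
\[
\hat\psi_j=\chi_j(\xi/R)\,q_a^{-1}\,\sigma\cdot(\xi+ia)\,\hat g .
\]
For $j=0$ the multiplier is $R^{-1}$ times a symbol of order $-1$ in $\xi/R$, uniformly in $a$. The kernel of such a symbol is bounded by $C|t|^{-2}(1+|t|)^{-2}$. Hence
\begin{equation}\label{ell}
|\psi_0|\le C\M g .
\end{equation}
For $j\ge1$ define $h$ by $\hat h=R^{-1}\chi_j(\xi/R)\,\sigma\cdot(\xi+ia)\hat g$. It is a Schwartz function, and
\begin{equation}\label{hdef}
\hat\psi_j=\frac R{q_a}\hat h,\qquad
|h(x)|\le C\int R^3(1+R|t|)^{-7}|g(x+t)|\,dt .
\end{equation}
We use orthonormal coordinates $x=(z,y)\in\R^2\times\R$, with the $z_1$-axis along $n_j$ and the $z_2$-axis along $b$. We write $\xi=(\xi',\eta)$, $P=-i\partial_y$ and $I=[-\delta R,\delta R]$.

\begin{lemma}
For $\nu\in S^1$ there are functions $\lambda_\nu,\alpha_\nu$, depending on $a$ and $j$, with the following properties. The function $\lambda_\nu$ is real, smooth, and convex or concave on $I$. The function $\alpha_\nu$ vanishes outside $I$, and its supremum norm and total variation are at most $C$. For every $z_0\in\R^2$,
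\begin{gather}
\psi_j(z_0,\cdot)=\int_{S^1}\!\int_0^\infty e^{-ir\lambda_\nu(P)}\alpha_\nu(P)\,h(z_0+r\nu,\cdot)\,dr\,d\nu+E,\label{rep}\\
\|E\|^2\le\frac CR\int_{S^1}\!\int_0^\infty\|h(z_0+r\nu,\cdot)\|^2\,dr\,d\nu .\label{err}
\end{gather}
\end{lemma}

\begin{proof}
Write $a=(a',p)$ with $a'=(a_1,a_2)$, and $a^\perp=(a_2,-a_1)$. For $\eta\in I$, the point
\[
\xi_a(\eta)=-\frac{p\eta}{|a'|^2}\,a'+\frac{|a|\sqrt{|a'|^2-\eta^2}}{|a'|^2}\,a^\perp
\]
satisfies $q_a(\xi_a(\eta),\eta)=0$ and lies within $2\delta R$ of $(R,0)$. Put $v=\xi_a(\eta)+ia'$ and $\mu=\xi'-\xi_a(\eta)$. Then
\[
q_a=L+|\mu|^2,\qquad L=2v\cdot\mu .
\]
Since $v$ is within $3\delta R$ of $R(1,i)$, we have $|L|\ge R|\mu|$. Thus $|q_a|\ge R|\mu|/2$ when $|\mu|\le R/2$.

Let $\beta$ be a smooth cutoff equal to $1$ on the disc of radius $1/4$ and supported in the disc of radius $1/2$. On the support of $\hat h$ we have $\eta\in I$ and $|\mu|\le3\delta R$, so there
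\[
\frac R{q_a}=\frac RL+\rho,\qquad \rho=-\beta(\mu/R)\,\frac{R|\mu|^2}{Lq_a}.
\]
For fixed $\eta$, the inverse Fourier transform of $R/L$ in $\xi'$ is the Cauchy kernel
\[
\frac{R\,e^{i\xi_a(\eta)\cdot z}}{4\pi(v_1z_2-v_2z_1)} .
\]
In polar coordinates it gives the integral in \eqref{rep}, with
\[
\lambda_\nu=\xi_a(\eta)\cdot\nu,\qquad
\alpha_\nu=\frac{R\,1_I}{4\pi(v_2\nu_1-v_1\nu_2)} .
\]
On $I$ we have $|\alpha_\nu|+R|\alpha_\nu'|\le C$. Also $\lambda_\nu$ is a linear combination of $\eta$ and $\sqrt{|a'|^2-\eta^2}$, so it is convex or concave.

The remainder $\rho$ is bounded, is supported in $|\mu|\le R/2$, and satisfies $|\nabla_\mu\rho|\le C/(R|\mu|)$. Let $\check\rho$ be its inverse Fourier transform in $\xi'$. The Sobolev embedding $\dot W^{1,4/3}(\R^2)\subset\dot H^{1/2}(\R^2)$ gives
\[
\int|z|\,|\check\rho(z,\eta)|^2dz\le C\|\nabla_\mu\rho\|_{L^{4/3}}^2\le C/R .
\]
Cauchy--Schwarz in $z$ for each $\eta$, followed by Plancherel's theorem in $y$, proves \eqref{err}.
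\end{proof}

The next lemma limits the time which a wave in \eqref{rep} can spend near a line that it starts far from.

\begin{lemma}
Let $\lambda,\alpha$ have the properties in Lemma 1, and let $v(r,\cdot)=e^{ir\lambda(P)}\alpha(P)\gamma$ with $\gamma\in L^2(\R)$. Let $\Lambda(r,y)$ be real and affine, with $\partial_y\Lambda\ne0$ or $\Lambda\equiv0$. Then
\[
\int_0^\infty\!\!\int_\R\frac{|v(r,y)|^2\,dy\,dr}{(1+r)^2(1+|\Lambda(r,y)|)^{3/4}}
\le C\int_\R\frac{|\gamma(y)|^2\,dy}{(1+|\Lambda(0,y)|)^{3/4}} .
\]
\end{lemma}

\begin{proof}
The case $\Lambda\equiv0$ is Plancherel's theorem. Otherwise, note that $(1+|t|)^{-3/4}$ is comparable to $\int_{-1}^1|t-s|^{-3/4}ds$. By homogeneity and translation, it suffices to treat the weights $|y-s'r|^{-3/4}$ with $s'\in\R$. The substitution $y\mapsto y+s'r$ replaces $\lambda$ by $\lambda+s'\eta$, which is again convex or concave. We may therefore use the weight $|y|^{-3/4}$.

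Let $\|\cdot\|_\pm$ be the norms of $L^2(|y|^{\pm3/4}dy)$. The Hilbert transform is bounded in both norms \cite{HMW}. Hence so are the projections $1_{I'}(P)$, uniformly over intervals $I'$. So is $\alpha(P)$, which is a superposition of these projections of total mass at most $C$. Splitting $I$ into two intervals, we may assume that $\lambda$ is monotone on $I$ and $\alpha=1_I$.

For disjoint intervals $I_k$ we have
\begin{equation}\label{rdf}
\sum_k\|1_{I_k}(P)\gamma\|_-^2\le C\|\gamma\|_-^2 .
\end{equation}
This is the known power-weight case of Rubio de Francia's inequality \cite{RdF,DFPR}, and we recall a short proof. The quantity $\|f\|_+^2$ is a constant multiple of
\[
\iint|\hat f(\eta)-\hat f(\eta')|^2\,|\eta-\eta'|^{-7/4}\,d\eta\,d\eta' .
\]
If $\hat f=\sum1_{I_k}\hat f_k$, at most two summands contribute to each difference. Thus
\[
\Big\|\sum1_{I_k}(P)f_k\Big\|_+^2\le2\sum\|1_{I_k}(P)f_k\|_+^2\le C\sum\|f_k\|_+^2 ,
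\]
and \eqref{rdf} follows by duality.

For $T\ge1$, let $\gamma_t$ be the Fourier projection of $\gamma$ to the interval $\{\eta\in I:t\le\lambda(\eta)<t+1/T\}$. Then
\[
\int_\R e^{irt}\gamma_t\,dt=\frac{1-e^{-ir/T}}{ir}\,v(r,\cdot).
\]
The scalar factor has modulus at least $1/(2T)$ for $0<r\le T$. By Plancherel's theorem in $r$ and \eqref{rdf},
\[
\int_0^T\|v(r,\cdot)\|_-^2dr\le CT^2\int_0^{1/T}\sum_{k\in\mathbb Z}\|\gamma_{t+k/T}\|_-^2dt\le CT\|\gamma\|_-^2 .
\]
Summing over $T=1,2,4,\dots$ with the weights $T^{-2}$ completes the proof.
\end{proof}

\section{Quaternion SUSY for a Convex Interacting Field}

For $U=\nabla W$ with $W$ smooth, the superpartner Hamiltonians are
\[
H_\pm=-\Delta+|U|^2\pm\Big(\Delta W+\sum_j(Ue_j-e_jU)\partial_j\Big).
\]
In one dimension the last sum is absent, and $H_+=H_-+2W''$ gives the gap at once. In three dimensions the sum is an unbounded term of indefinite sign. The gap nevertheless persists.

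\begin{theorem}
There is an absolute constant $c>0$ such that, for every $\omega$-convex $W$ on $\R^3$ and every $u\in C_c^\infty(\R^3,\HH)$,
\begin{equation}\label{main}
\int|Du|^2e^{2W}dx\ \ge\ c\,\omega\int|u|^2e^{2W}dx .
\end{equation}
Equivalently, $H_+\ge c\omega$ for $U=\nabla W$.
\end{theorem}

\begin{proof}
By density, \eqref{main} extends to compactly supported $H^1$ functions. The equivalence then follows from \eqref{conj} and the core property.

By scaling we take $\omega=1$. Mollification preserves $1$-convexity and converges locally uniformly, so we may assume that $W$ is smooth. Then $\nabla W$ is a diffeomorphism of $\R^3$. Define $x_a$ by $\nabla W(x_a)=a$, and let $\ell_a(x)=W(x_a)+a\cdot(x-x_a)$ be the tangent plane of slope $a$. We have
\begin{equation}\label{tan}
W(x)-\ell_a(x)\ge\tfrac12|x-x_a|^2 .
\end{equation}
Put $F=e^W|Du|$ and $G=e^W|u|$. We must prove $\|G\|\le C\|F\|$.

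\medskip\noindent\emph{Step 1. Decomposition by slopes.}
On $\Omega_0=\{|\nabla W|\le1\}$, \eqref{cauchy} and \eqref{tan} give
\[
G(x)\le\int|t|^{-2}e^{|t|-|t|^2/2}F(x+t)\,dt .
\]
Hence $\|1_{\Omega_0}G\|\le C\|F\|$.

Cover $\{|a|\ge1\}$ by balls $K$ of the form \eqref{ball}, with at most $C_\eps$ centres in each dyadic shell. Partition $\R^3\setminus\Omega_0$ into Borel sets $\Omega_K$ on which $\nabla W\in K$. For $a\in K$, apply Section 3 to $\psi=e^{\ell_a}u$, so that $g=e^{\ell_a}Du$ and $|g|\le F$. Write $u_{j,a}=e^{-\ell_a}\psi_j$, so that $u=\sum_{j=0}^Ju_{j,a}$. For $j\ge1$,
\[
u_{j,a}(x)=\int R^3\check\chi_j(-Rt)\,e^{a\cdot t}u(x+t)\,dt .
\]

Call $a\in K$ \emph{admissible at $x$} if $W(x)-\ell_a(x)\le1$. In that case $e^{W(x)+a\cdot t}\le3e^{W(x+t)}$ for all $t$. If $a$ and $\tilde a$ are both admissible, then $|a-\tilde a|\le2\eps R$, and the last formula gives
\[
e^{W(x)}|u_{j,a}(x)-u_{j,\tilde a}(x)|\le C\eps\,\M G(x).
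\]
For $x\in\Omega_K$ the slope $\nabla W(x)$ is admissible. Set
\[
m_{j,K}(x)=\min_{a\ \text{admissible at}\ x}e^{W(x)}|u_{j,a}(x)| .
\]
This function is lower semicontinuous on $\Omega_K$, hence measurable. Decomposing $u(x)$ with $a=\nabla W(x)$ and using \eqref{ell}, we obtain
\begin{equation}\label{pt}
G\le C\M F+C\eps\,\M G+\sum_{j=1}^Jm_{j,K}\qquad\text{on }\Omega_K .
\end{equation}

Define
\[
W_K=\max_{a\in K}\ell_a,\qquad\theta_K=e^{(W_K-W)/2}\le1,\qquad\kappa_R(t)=R^3(1+R|t|)^{-4},
\]
and $T_KF=\kappa_R*(\theta_KF)$. In Steps 2 and 3 we fix $K$ and $j\ge1$ and prove
\begin{equation}\label{key}
\int_{\Omega_K}m_{j,K}^2\,dx\le C\|T_KF\|^2 .
\end{equation}

\medskip\noindent\emph{Step 2. Tangent planes along a line.}
Use the coordinates $(z,y)$ of Lemma 1 and fix $z_0$. Put $w(y)=W(z_0,y)$, and suppose that the compact set $Y=\{y:\nabla W(z_0,y)\in K\}$ is nonempty. Let $y_1=\min Y$. Given $y_k$, let $y_{k+1}$ be the least $y\in Y$, if there is one, with
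\[
y>y_k,\qquad(y-y_k)\big(w'(y)-w'(y_k)\big)\ge1 .
\]
Put $p_k=w'(y_k)$, $d_k=y_{k+1}-y_k$ and $s_k=p_{k+1}-p_k$. Then $d_ks_k\ge1$. Since $w''\ge1$, we have $s_k\ge d_k$, and hence $s_k\ge1$. The process therefore stops after $N\le1+2\eps R\le2R$ points.

Set $y_{N+1}=\infty$, $Y_k=Y\cap[y_k,y_{k+1})$, $a_k=\nabla W(z_0,y_k)$ and $\ell_k=\ell_{a_k}$. For $y\in Y_k$,
\[
w(y)-\ell_k(z_0,y)\le(y-y_k)(w'(y)-p_k)<1,
\]
so $a_k$ is admissible at $(z_0,y)$. Define
\[
\Gamma_{kl}=\inf_{y\in Y_k}\big(1+|\ell_k-\ell_l|(z_0,y)\big)\ge1 .
\]
Let $k<l$. On $Y_k$ we have $1+\ell_k-\ell_l\ge w-\ell_l$, and $w-\ell_l$ decreases for $y\le y_l$. Hence
\[
\Gamma_{kl}\ge\int_{y_{k+1}}^{y_l}(p_l-w')\,dy\ge\sum_{k<i<i'<l}d_is_{i'} .
\]
On $Y_l$ we have $1+\ell_l-\ell_k\ge w-\ell_k$, and $w-\ell_k$ increases for $y\ge y_k$. Hence
\[
\Gamma_{lk}\ge\int_{y_k}^{y_l}(w'-p_k)\,dy\ge\sum_{k<i<i'<l}s_id_{i'} .
\]
By Cauchy--Schwarz and $d_is_i\ge1$, the product of the two sums is at least $\binom{l-k-1}{2}^2$. Thus, for all $k,l$,
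\begin{equation}\label{sep}
\Gamma_{kl}\Gamma_{lk}\ge(1+|k-l|)^4/C .
\end{equation}

\medskip\noindent\emph{Step 3. Almost orthogonality along the line.}
Put $\Phi=T_KF$ and $\vartheta_k=(1+W_K-\ell_k)^{-3/4}$. We have
\[
W-\ell_k=\tfrac12(W-\ell_k)+\tfrac12(W_K-\ell_k)+\tfrac12(W-W_K).
\]
Together with \eqref{tan}, this gives
\[
e^{\ell_k}|Du|\le C\tau_k\theta_KF,\qquad\tau_k=(1+|x-x_{a_k}|)^{-2}\vartheta_k .
\]
The nonnegative function $W_K-\ell_k$ is $2\eps R$-Lipschitz, and $R\ge1$. Therefore $\tau_k(x+t)\le C(1+R|t|)^3\tau_k(x)$. By \eqref{hdef}, the function $h=h_k$ belonging to $a_k$ satisfies $|h_k|\le C\tau_k\Phi$. Since $x_{a_k}=(z_0,y_k)$, it follows that
\begin{equation}\label{hk}
|h_k|\le C(1+r)^{-2}\vartheta_k\Phi\qquad\text{at }(z_0+r\nu,y).
\end{equation}

Let $S_{k,\nu}$ be the $r$-integral in \eqref{rep} for the slope $a_k$, and let $E_k$ be the remainder. Admissibility gives
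\begin{equation}\label{split}
\int_Ym_{j,K}^2(z_0,y)\,dy\le C\int_{S^1}\sum_k\|1_{Y_k}S_{k,\nu}\|^2d\nu+C\sum_k\|E_k\|^2 .
\end{equation}
Write
\[
\Psi(z_0,\nu)=\int_0^\infty(1+r)^{-2}\|\Phi(z_0+r\nu,\cdot)\|^2dr .
\]
By \eqref{err}, \eqref{hk} and $N\le2R$, the last term of \eqref{split} is at most $C\int\Psi\,d\nu$.

For the first term, fix $\nu$. Take $\gamma_k\in L^2(\R,\mathbb C^2)$ vanishing outside $Y_k$, with $\sum\|\gamma_k\|^2=1$. Put
\[
v_k(r,\cdot)=e^{ir\lambda_{k,\nu}(P)}\,\overline{\alpha_{k,\nu}}(P)\,\gamma_k ,
\]
where $\lambda_{k,\nu},\alpha_{k,\nu}$ are given by Lemma 1 for $a_k$. In the following integrals, $\vartheta_k$ and $\ell_k$ are evaluated at $(z_0+r\nu,y)$. By \eqref{hk} and Cauchy--Schwarz,
\[
\Big|\sum_k\langle S_{k,\nu},\gamma_k\rangle\Big|^2
\le C\,\Psi(z_0,\nu)\sum_{k,l}\iint\frac{\vartheta_k\vartheta_l|v_k||v_l|}{(1+r)^2}\,dy\,dr .
\]
Since $W_K\ge\ell_k,\ell_l$, we have $\vartheta_k\vartheta_l\le(1+|\ell_k-\ell_l|)^{-3/4}$. Apply Lemma 2 with $\Lambda=\ell_k-\ell_l$, whose $y$-derivative $p_k-p_l$ is nonzero for $k\ne l$. It gives
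\[
\iint\frac{\vartheta_k\vartheta_l|v_k|^2}{(1+r)^2}\,dy\,dr\le C\,\Gamma_{kl}^{-3/4}\|\gamma_k\|^2 .
\]
By Cauchy--Schwarz and \eqref{sep}, the double sum above is at most
\[
C\sum_{k,l}(\Gamma_{kl}\Gamma_{lk})^{-3/8}\|\gamma_k\|\|\gamma_l\|
\le C\sum_{k,l}\frac{\|\gamma_k\|\|\gamma_l\|}{(1+|k-l|)^{3/2}}\le C .
\]
Duality now gives $\sum_k\|1_{Y_k}S_{k,\nu}\|^2\le C\Psi(z_0,\nu)$. Thus the left side of \eqref{split} is at most $C\int\Psi\,d\nu$. Since $\int\Psi(z_0,\nu)\,dz_0=\|\Phi\|^2$, integration over $z_0$ proves \eqref{key}.

\medskip\noindent\emph{Step 4. Summation over the balls.}
The operators $T_K$ are uniformly bounded on $L^2$. Let $K'$ have centre $b'$ with $R'=|b'|\ge4R$. Along every line in the direction $b'$, the function $W_{K'}-W_K$ increases at a rate of at least $(1-\eps)R'-(1+\eps)R\ge R'/2$. Moreover,
\[
(\theta_K\theta_{K'})^2\le e^{-|W_{K'}-W_K|}.
\]
The integral of $(\theta_K\theta_{K'})^2$ along each such line is therefore at most $4/R'$. It follows that $\kappa_R*(\theta_K\theta_{K'})^2\le CR/R'$.

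Now $T_KT_{K'}^*f=\kappa_R*\big(\theta_K\theta_{K'}(\kappa_{R'}*f)\big)$. Cauchy--Schwarz in the outer convolution gives $\|T_KT_{K'}^*\|\le C(R/R')^{1/2}$. There are at most $C_\eps$ balls per dyadic shell, so Schur's test yields
\[
\Big\|\sum_KT_K^*f_K\Big\|^2\le C_\eps\sum_K\|f_K\|^2 .
\]
By duality, $\sum_K\|T_KF\|^2\le C_\eps\|F\|^2$.

The sets $\Omega_K$ are disjoint. Combining the last bound with \eqref{pt}, \eqref{key} and the estimate on $\Omega_0$, we obtain
\[
\|G\|\le C\eps\|G\|+C_\eps\|F\| .
\]
Here $C$ does not depend on $\eps$, and $\|G\|<\infty$. Fixing $\eps\le1/(2C)$ proves the theorem.
\end{proof}

We can now describe the vacuum. For an $\omega$-convex $W$, put $A_0=D+\nabla W$. By Theorem 1, the operator $\mathcal G=A_0^\dagger(A_0A_0^\dagger)^{-1}$ maps $L^2$ into the domain of $A_0$, and
\begin{equation}\label{inv}
A_0\mathcal G=1,\qquad\|\mathcal G\|\le(c\omega)^{-1/2}.
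\end{equation}

\begin{theorem}
Let $U=\nabla W+B$, where $W$ is $\omega$-convex and $B:\R^3\to\HH$ is measurable with $\|B\|_\infty<\sqrt{c\omega}$. Then supersymmetry is unbroken, the kernel of $H_-$ is infinite-dimensional, and
\[
H_+\ge\big(\sqrt{c\omega}-\|B\|_\infty\big)^2,\qquad
\operatorname{spec}H_-=\{0\}\cup\operatorname{spec}H_+ .
\]
The ground states are exactly the functions
\begin{equation}\label{gs}
\psi=\sum_{n=0}^\infty(-\mathcal GB)^n\big(e^{-W}\phi\big),\qquad D\phi=0,\quad e^{-W}\phi\in L^2 .
\end{equation}
\end{theorem}

\begin{proof}
The lower bound follows from $\|A^\dagger\psi\|\ge\|A_0^\dagger\psi\|-\|B\|_\infty\|\psi\|$. By \eqref{inv}, $A=A_0(1+\mathcal GB)$. The operator $1+\mathcal GB$ is invertible by its Neumann series, and both it and its inverse preserve the domain of $A_0$. Hence $\ker A=(1+\mathcal GB)^{-1}\ker A_0$, which is \eqref{gs} by \eqref{conj}. Since $W$ grows at least quadratically, $\phi$ can be the gradient of any harmonic polynomial. The kernel is therefore infinite-dimensional, and the statement on spectra follows.
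\end{proof}

The expression $\exp\int U\cdot ds$ for the ground state in \cite{RN} depends on the path when $U$ has nonzero curl. Formula \eqref{gs} remains valid in that case.

\begin{corollary}
{\rm(i)} Let $W$ be $\omega$-convex and $f\in L^2(e^{-2W}dx)$. There are solutions of $Dv=f$ and $-\Delta\tilde v=f$ with
\[
\|e^{-W}v\|\le(c\omega)^{-1/2}\|e^{-W}f\|,\qquad
\|e^{-W}\tilde v\|\le(c\omega)^{-1}\|e^{-W}f\| .
\]
{\rm(ii)} For every convex $V:\R^3\to\R$ and every real smooth $f$ supported in a ball of radius $d$,
\[
\|e^V\nabla f\|\le Cd\,\|e^V\Delta f\| .
\]
\end{corollary}

\begin{proof}
For (i), take $v=e^W\mathcal Ge^{-W}f$ and $\tilde v=e^W\mathcal G^2e^{-W}f$. For (ii), apply \eqref{main} to $u=Df$ and $W=V+|x-x_0|^2/(2d^2)$, where $x_0$ is the centre of the ball.
\end{proof}

\section{Superpartner Hamiltonians for the Perturbed Quaternion Oscillator}

For the oscillator $W=\omega|x|^2/2$ in three dimensions, the bottom of the spectrum of $H_+$ is $4\omega$ \cite{LIYW,RZ}. So the order $\omega$ in Theorem 1 is optimal. In one and two dimensions the oscillator has the smallest gap among all $\omega$-convex functions, namely $2\omega$ and $4\omega$. This follows from $H_+\ge2W''$ on the line and $H_+\ge2\Delta W$ in the plane \cite{JZ}. The corresponding statement in three dimensions is false.

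\begin{theorem}
For all sufficiently small $s>0$, the $1$-convex function $W_s=\frac12|x|^2+s|x_3|$ gives $\inf\operatorname{spec}H_+<4$.
\end{theorem}

\begin{proof}
Put $r=|x|$, $x'=x_1e_1+x_2e_2$ and $\varrho=|x'|$. The polynomials
\begin{gather*}
\phi_0=e_3,\qquad\phi_2=(x_3^2-\tfrac12\varrho^2)e_3-x_3x',\\
\phi_4=(x_3^4-3x_3^2\varrho^2+\tfrac38\varrho^4)e_3-(2x_3^3-\tfrac32x_3\varrho^2)x'
\end{gather*}
are monogenic, since they are the gradients of the harmonic polynomials
\[
x_3,\qquad\tfrac13x_3^3-\tfrac12x_3\varrho^2,\qquad
\tfrac15x_3^5-x_3^3\varrho^2+\tfrac38x_3\varrho^4 .
\]
Let $(c_0,c_2,c_4)=(10,9,1)$, $\phi=\sum c_l\phi_l$ and $u=e^{-r^2}x\phi$. Since $D(x\phi_l)=-(2l+3)\phi_l$,
\[
Du=e^{-r^2}\sum_lc_l\,(2r^2-2l-3)\,\phi_l .
\]
The function $\psi=e^{W_s}u$ lies in the domain of $A^\dagger$, and
\begin{equation}\label{var}
\|A^\dagger\psi\|^2-4\|\psi\|^2=\int Z\,e^{2s|x_3|}dx,\qquad
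Z=\big(|Du|^2-4|u|^2\big)e^{r^2}.
\end{equation}
For $m=0,1$ and $k=(l+l'+m+3)/2$, the radial integrals are
\begin{multline*}
\int_0^\infty\big[(2r^2-2l-3)(2r^2-2l'-3)-4r^2\big]r^{2k-1}e^{-r^2}dr\\
=\tfrac12\Gamma(k)\big(m^2-(l-l')^2\big).
\end{multline*}
Hence
\[
\int|x_3|^mZ\,dx=\frac12\sum_{l,l'}c_lc_{l'}\Gamma(k)\big(m^2-(l-l')^2\big)\int_{S^2}|x_3|^m\,\phi_l\cdot\phi_{l'} .
\]
For $m=0$ the diagonal terms vanish. The other terms vanish because spherical harmonics of different degrees are orthogonal. Thus $\int Z\,dx=0$.

For $m=1$, put $t=x_3^2$ on the unit sphere, where
\[
\phi_2=\frac{3t-1}2\,e_3-x_3x',\qquad
\phi_4=\frac{35t^2-30t+3}8\,e_3-\frac{7t-3}2\,x_3x',
\]
and $|x_3x'|^2=t(1-t)$. The angular integral is $2\pi\int_0^1\phi_l\cdot\phi_{l'}\,dt$. For $l,l'=0,2,4$, the matrix of these $t$-integrals, and the same matrix with entries multiplied by $\Gamma(k)(1-(l-l')^2)$, are respectively
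\[
\begin{pmatrix}1&\frac14&-\frac1{24}\\[2pt]\frac14&\frac5{12}&\frac7{64}\\[2pt]-\frac1{24}&\frac7{64}&\frac{81}{320}\end{pmatrix},
\qquad
\begin{pmatrix}1&-\frac32&\frac{15}4\\[2pt]-\frac32&\frac52&-\frac{63}8\\[2pt]\frac{15}4&-\frac{63}8&\frac{243}8\end{pmatrix}.
\]
The quadratic form of the second matrix equals $-31/8$ at $(10,9,1)$. So $\int|x_3|Z\,dx=-31\pi/8$, and \eqref{var} equals $-\frac{31\pi}4s+O(s^2)$. This is negative for small $s>0$.
\end{proof}

The best constant $c_*$ in Theorem 1 therefore satisfies $0<c_*<4$. Thus the gap found by Rawat and Negi \cite{RN} for motion along one axis persists, up to an absolute factor, for every uniformly convex three-dimensional interaction, while the sharp Gaussian constant of Ren and Zhang \cite{RZ} does not extend to this class.

\end{document}
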